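\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Clo}{Clo}
\DeclareMathOperator{\Pol}{Pol}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\link}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title{On the number of submaximal clones on a finite set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
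A clone is submaximal if it is a maximal subclone of a maximal clone. Every finite set carries finitely many maximal clones, and a set with at most seven elements is known to carry finitely many submaximal clones. We prove that this bound is exact: on every finite set with at least eight elements there are infinitely many submaximal clones. We find them inside Tardos's clone of monotone operations and its analogues on larger sets. The main tool is a factorization theorem, which expresses any monotone operation through operations of bounded arity and one operation preserving a prescribed relation from an explicit family. The same theorem shows that Tardos's clone, which has no finite basis, has a countably infinite one.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

\subsection{Introduction}

A clone is a family of operations on a fixed set that includes the projections and is closed under composition. Post \cite{Post} listed all clones on two elements. On three or more elements there are continuum many clones \cite{JM}, and much of the theory has therefore concentrated on the top of the lattice of clones.

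The first level from the top is well understood. Kuznetsov showed that a finite set has only finitely many maximal clones, and that on $k\geq 3$ elements each of them is defined by a relation of arity at most $k$ (see \cite[Section~2]{SzSurvey}). Rosenberg \cite{Ros} determined these relations. They come in six types, one of which consists of the partial orders with a least and a greatest element.

The second level is formed by the \emph{submaximal} clones, that is, the maximal subclones of maximal clones. Lau \cite{Lau82} found all of them on three elements. On larger sets they have been studied one maximal clone at a time, for instance for self-dual operations \cite{RS}, for S\l upecki's clone \cite{SzSlupecki}, and for equivalence relations \cite{TR}; see also the monograph \cite{LauBook}. A general description is not known. In this paper we consider the question that comes before any such description: is the list finite?

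A finitely generated clone has finitely many maximal subclones. Lau \cite{Lau78} proved that all maximal clones are finitely generated, with the possible exception of clones of monotone operations on eight or more elements. Hence the answer is positive for sets with at most seven elements. This argument cannot be extended, because Tardos \cite{Tardos} showed that the clone of the eight-element poset $\mathbf 1+\mathbf 2+\mathbf 2+\mathbf 2+\mathbf 1$ is not finitely generated. Z\'adori \cite{Zadori} characterized the series-parallel posets with this property, and Kunos, Mar\'oti, and Z\'adori \cite{KMZ} found further examples.

These results do not decide the question, since a clone that is not finitely generated may have no maximal subclones at all. An example is Janov's clone \cite{JM} on $\{0,1,2\}$, generated by the operations of all arities that take the value $1$ on $(2,\dots,2)$ and the value $0$ elsewhere. Its proper subclones form a chain with no greatest member. As far as we know, the finiteness of the set of submaximal clones has remained undecided for every set with at least eight elements.

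\subsection{Main results}

Our first result answers the question for all finite sets.

\begin{theorem}\label{thm:main}
The set of submaximal clones on a $k$-element set is finite if $k\leq 7$ and countably infinite if $k\geq 8$.
\end{theorem}

The new part is the case $k\geq 8$, and it follows from a more precise statement. For integers $k_1,k_2,k_3\geq 2$, let $P=\mathbf 1+\mathbf k_1+\mathbf k_2+\mathbf k_3+\mathbf 1$ be the ordinal sum of five antichains of the indicated sizes, and let $\MM$ be the maximal clone of its monotone operations. Tardos's clone is the case $k_1=k_2=k_3=2$.

\begin{theorem}\label{thm:maxsub}
For every $n\geq 5$ there is a relation $\rho$ of arity $n+5$ such that $\Pol\{\leq,\rho\}$ is a maximal subclone of $\MM$ containing all monotone operations of arity less than $n/2$. In particular, $\MM$ has infinitely many maximal subclones.
\end{theorem}

A \emph{basis} of a clone is a generating set with no proper generating subset. A clone without a finite basis may have an infinite basis or no basis at all, and both cases occur \cite{JM}. Our last result determines which case holds for $\MM$.

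\begin{theorem}\label{thm:basis}
The clone $\MM$ has a countably infinite basis.
\end{theorem}

The proofs use a sequence of relations $\sigma_n$ that are preserved by all monotone operations of small arity, but not by all monotone operations. This part of the argument is adapted from Tardos \cite{Tardos}; see also \cite{KMZ}. Specifically, the use of fences as obstructions to monotone extension, the pigeonhole argument over cyclic shifts, and the cyclic pattern of $2n$ tuples (Lemmata~\ref{lem:separation}, \ref{lem:small}, and~\ref{lem:proper}) go back to his proof.

The new ingredient is Theorem~\ref{thm:factor}, which shows that preserving $\sigma_n$ is a very weak restriction. The monotone operations preserving $\sigma_n$ generate all of $\MM$ as soon as finitely many operations are added to them.

\subsection{Applications}

We point out three consequences.

\begin{enumerate}
\item Kuznetsov's bound on the arity has no counterpart on the second level. There are finitely many relations of each arity, so on a fixed set with at least eight elements the submaximal clones cannot all be defined by relations of bounded arity.
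\item Any extension of Rosenberg's theorem to submaximal clones must include an infinite family of relations for each fixed domain of size at least eight. By Lau's theorem, such families are needed only below clones of monotone operations.
\item Although $\MM$ has no finite completeness criterion, it has one relative to each of the proper subclones $\Pol\{\leq,\sigma_n\}$. By Theorem~\ref{thm:levels}, whether a set of monotone operations generates $\MM$ together with this subclone depends only on the $(n+5)$-ary relations that the set preserves.
\end{enumerate}

\subsection{Structure of the paper}

Section~\ref{sec:defs} contains the notation and describes the formulas from which our relations are built. In Section~\ref{sec:cyclic} we define the relations $\sigma_n$, state the lemmata about them, and derive the factorization theorem. Section~\ref{sec:lattice} contains the proofs of the three main results. The lemmata of Section~\ref{sec:cyclic} are proved in Section~\ref{sec:deferred}.

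\section{Main definitions and preliminaries}\label{sec:defs}

\begin{convention}
Powers of a poset are ordered coordinatewise. An expression such as $x,x'\leq u,u'$ means that each element on the left is below each element on the right. A \emph{word} over a set is a finite sequence of its elements, called \emph{letters}. A \emph{factor} of a word is a block of consecutive letters, and $\varepsilon$ is the empty word.
\end{convention}

\begin{definition}[Clones, polymorphisms]
Let $A$ be a finite set. For a set $\FF$ of operations on $A$, we write $\Clo\FF$ for the clone it generates and $\FF^{(m)}$ for the set of its $m$-ary members. An operation \emph{preserves} a relation $\rho$ if applying it coordinatewise to tuples of $\rho$ always gives a tuple of $\rho$. For a set $S$ of relations, $\Pol S$ is the clone of all operations preserving every member of $S$. A \emph{maximal subclone} of a clone $\DD$ is a maximal element among its proper subclones.
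\end{definition}

We use the following published results, and only in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:known}
Let $A$ be a finite set with at least two elements.
\begin{enumerate}
\item \textup{\cite{Post,Ros}} There are finitely many maximal clones on $A$. If $\leq$ is a partial order on $A$ with a least and a greatest element, then $\Pol\{\leq\}$ is one of them.
\item \textup{\cite{Post,Lau78}} If $|A|\leq 7$, then every maximal clone on $A$ is finitely generated.
\end{enumerate}
\end{theorem}

The next fact is standard.

\begin{lemma}\label{lem:count}
A clone $\DD$ on a finite set has at most countably many maximal subclones. If $\DD$ is finitely generated, then it has finitely many.
\end{lemma}

\begin{proof}
Let $\CC$ be a maximal subclone, and choose $m$ with $\CC^{(m)}\neq\DD^{(m)}$. Regard $\CC^{(m)}$ as a relation of arity $|A|^m$. This relation is preserved by $\CC$, and every $m$-ary operation preserving it belongs to it, as we see by applying the operation to the projections. By maximality, $\CC=\DD\cap\Pol\{\CC^{(m)}\}$. Thus $\CC$ is determined by the finite set $\CC^{(m)}$. If $\DD=\Clo\DD^{(m)}$, then this $m$ works for every $\CC$.
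\end{proof}

\begin{convention}[The poset]
For the rest of the paper, $P$ is a finite set partitioned into \emph{levels} $L_0,\dots,L_4$, where $L_0=\{0\}$, $L_4=\{1\}$, and each of $L_1,L_2,L_3$ has at least two elements. For $p\in L_i$ and $q\in L_j$ we put $p<q$ if and only if $i<j$. We write $\MM=\Pol\{\leq\}$ and fix distinct elements
\[
a,a'\in L_1,\qquad b,b'\in L_2,\qquad c,c'\in L_3.
\]
\end{convention}

\begin{definition}[Links]\label{def:link}
Let $X$ be a poset, and let $(x,x',y)\in X^3$ be a triple, called the \emph{base}. For $u,u'\in X$ and a word $w=w_1\dots w_m$ over $X$, where $m\geq 0$, we write $u\link{w}u'$ if there are $q_0,\dots,q_m,p_1,\dots,p_m\in X$ such that
\begin{gather*}
q_0\leq u,\qquad q_m\leq u',\qquad x,x'\leq q_j\quad(0\leq j\leq m),\\
q_{j-1},q_j\leq p_j\leq y,w_j\quad(1\leq j\leq m).
\end{gather*}
The base will always be clear from the context.
\end{definition}

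For words of a fixed length, a link is expressed by a primitive positive formula over $\leq$. This has the usual consequences.

\begin{observation}\label{obs:pp}
Monotone maps preserve links, when applied to the base, the ends, and the letters. A link holds in $P^r$ if and only if it holds in every coordinate. A relation on $P$ defined by a conjunction of links and inequalities is preserved by~$\MM$.
\end{observation}

Links in $P$ itself are easy to evaluate.

\begin{definition}[Tight and open elements]
Let $(x,x',y)\in P^3$ be a base with $x,x'\leq y$, and let $K$ be the set of minimal upper bounds of $\{x,x'\}$. An upper bound $u$ of $\{x,x'\}$ is called
\begin{itemize}
\item \emph{tight} if some element of $K$ is not below $u$;
\item \emph{open} if some $p\leq y,u$ is above all elements of $K$.
\end{itemize}
\end{definition}

\begin{observation}\label{obs:tight}
If $x,x'$ are distinct elements of $L_i$ for some $i\in\{1,2\}$, then $K=L_{i+1}$ and the tight elements are exactly the elements of $K$. Otherwise $|K|=1$ and there are no tight elements. A tight element is never open, and an element above an open element is open. If $K=L_2$ and $y\in L_3$, then the only open elements are $y$ and $1$.
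\end{observation}

\begin{lemma}\label{lem:criterion}
Let $y,u,u',w_1,\dots,w_m\in P$ be upper bounds of $\{x,x'\}$, where $y$ is not tight, and let $w=w_1\dots w_m$. Then $u\link{w}u'$ if and only if, in the sequence $u,w_1,\dots,w_m,u'$, any two tight terms with different values have an open term between them.
\end{lemma}

\begin{proof}
Suppose that the link holds. After lowering the elements $q_j$, we may assume that they lie in $K$. If $w_j$ is not open, then $p_j$ is tight, so $p_j\in K$ and $q_{j-1}=p_j=q_j$. Moreover, $u=q_0$ if $u$ is tight, $u'=q_m$ if $u'$ is tight, and $w_j=q_{j-1}=q_j$ if $w_j$ is tight. Hence two tight terms with no open term between them are equal.

Conversely, split $\{0,\dots,m\}$ into intervals by separating $j-1$ from $j$ whenever $w_j$ is open. Assign $u$ to the first interval, $u'$ to the last one, and each letter $w_j$ that is not open to the interval containing $j-1$ and $j$. By the assumption, the tight terms assigned to one interval are equal. So some element of $K$ is below all terms assigned to this interval, and we take it as $q_j$ for all $j$ in the interval. It is also below $y$. Finally, we put $p_j=q_j$ if $w_j$ is not open, and otherwise we take for $p_j$ an element witnessing that $w_j$ is open.
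\end{proof}

\section{Cyclic relations}\label{sec:cyclic}

Throughout this section $n\geq 5$. Tuples of length $n+5$ are written as
\[
(x,x',y,v,v',z_1,\dots,z_n),
\]
the indices of $z_i$ are read modulo $n$, and links are taken over the base $(x,x',y)$.

\begin{definition}\label{def:sigma}
Let $\omega_n\subseteq P^{n+5}$ consist of the tuples satisfying
\begin{enumerate}[label=\textup{(r\arabic*)}]
\item $v,v'\leq y$;
\item $v\link{\varepsilon}z_i$ and $v'\link{\varepsilon}z_i$ for every $i$;
\item $y\link{z_{i+1}z_{i+2}\dots z_{i+n-2}}y$ for every $i$.
\end{enumerate}
Let $\beta_n\subseteq P^{n+5}$ consist of the tuples in which $x,x'$ are distinct elements of $L_1$, the entries $v,v'$ are distinct elements of $L_2$, $y\in L_3$, and $z_1,\dots,z_n\in L_3\setminus\{y\}$. The \emph{cyclic relation} $\sigma_n$ and the clone $\NN_n$ are defined by
\[
\sigma_n=\omega_n\setminus\beta_n,\qquad \NN_n=\Pol\{\leq,\sigma_n\}.
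\]
\end{definition}

The relation $\omega_n$ is preserved by $\MM$. In each of its tuples, all of $y,v,v',z_1,\dots,z_n$ are upper bounds of $\{x,x'\}$.

\begin{definition}
A set $\FF\subseteq\MM^{(\ell)}$ is \emph{$d$-dense} if it contains the $\ell$-ary projections and, for every $f\in\MM^{(\ell)}$ and every set of at most $d$ points of $P^\ell$, some member of $\FF$ agrees with $f$ on these points.
\end{definition}

The following two theorems contain everything we need about cyclic relations.

\begin{theorem}[Factorization]\label{thm:factor}
Let $\{h_1,\dots,h_r\}\subseteq\MM^{(\ell)}$ be $(n+5)$-dense. For every $g\in\MM^{(\ell)}$ there is an $r$-ary operation $g^*\in\NN_5\cap\NN_6\cap\dots\cap\NN_n$ such that
\[
g=g^*(h_1,\dots,h_r).
\]
\end{theorem}

\begin{theorem}\label{thm:levels}
The clone $\NN_n$ has the following properties.
\begin{enumerate}
\item It contains all monotone operations of arity less than $n/2$.
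\item It is a proper subclone of $\MM$.
\item Every clone $\CC$ with $\NN_n\subseteq\CC\subsetneq\MM$ preserves an $(n+5)$-ary relation that is not preserved by $\MM$.
\end{enumerate}
\end{theorem}

Their proofs rest on seven lemmata, which we state here and prove in Section~\ref{sec:deferred}. The first two describe the tuples of $\omega_n$.

\begin{lemma}\label{lem:rigid}
Let $\boldsymbol s\in\omega_n$, and let $\boldsymbol t$ be obtained from $\boldsymbol s$ by weakly decreasing the entries $x,x'$ and weakly increasing the other entries.
\begin{enumerate}
\item If $\boldsymbol t\in\beta_n$, then $\boldsymbol s=\boldsymbol t$.
\item If $\boldsymbol s\in\sigma_n$ and the entries $v,v'$ are unchanged, then $\boldsymbol t\in\sigma_n$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:types}
Every tuple of $\sigma_n$ is of one of the following types:
\begin{enumerate}[label=\textup{(t\arabic*)}]
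\item there is $q\in P$ with $x,x'\leq q\leq v,v',z_1,\dots,z_n$;
\item $y$ is not tight, $v$ and $v'$ are open, and two of the $z_i$ are tight and have different values;
\item $y$ is not tight, $v$ and $v'$ are tight and different, no $z_i$ is tight, and some $z_i$ is open.
\end{enumerate}
\end{lemma}

The next three lemmata are our version of Tardos's argument.

\begin{lemma}\label{lem:separation}
Let $X$ be a finite poset and let $x,x',y,u,u',z_1,\dots,z_n\in X$. Suppose that $u\link{w}u'$ fails for every word $w$ over $\{z_1,\dots,z_n\}$, including the empty word. Then there is a monotone map $f\colon X\to P$ such that
\begin{gather*}
f(x)\geq a,\quad f(x')\geq a',\quad f(u)\leq b,\quad f(u')\leq b',\\
f(y)\leq c',\quad f(z_i)\leq c\ \text{ for every } i.
\end{gather*}
\end{lemma}

\begin{lemma}\label{lem:small}
Every monotone operation of arity less than $n/2$ preserves $\sigma_n$.
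\end{lemma}

\begin{lemma}\label{lem:proper}
Some monotone operation of arity $2n$ does not preserve $\sigma_n$.
\end{lemma}

The last two lemmata serve to construct the operation $g^*$ and to verify that it preserves $\sigma_n$.

\begin{lemma}\label{lem:extension}
Let $X$ be a finite poset, $E\subseteq X$, and let $f\colon X\to P$ be monotone. There is a monotone map $f^*\colon X\to P$ that agrees with $f$ on $E$ and satisfies the following for every $p\in X$:
\begin{enumerate}
\item if $f^*(p)\in L_1$, then $f^*(e)=f^*(p)$ for some $e\in E$ with $e\leq p$;
\item if $f^*(p)\in L_3$, then $f^*(e)=f^*(p)$ for some $e\in E$ with $e\geq p$;
\item if $f^*(p)\in L_2$ and $d\in L_3$, then $f^*(e)\notin\{d,1\}$ for some $e\in E$ with $e\geq p$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:reroute}
Let $(x,x',y,v,v',z_1,\dots,z_n)\in\sigma_n$, and let $e,e'\in P$ satisfy $e\geq v$ and $e'\geq v'$. Suppose that $e\link{w}e'$ for a word $w$ over $\{z_1,\dots,z_n\}$. Then $v\link{w^+}v'$, where
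\begin{equation}\label{eq:wplus}
w^+=(z_1\,e\,z_2\,e\dots z_n\,e)\;w\;(e'z_1\,e'z_2\dots e'z_n).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Put $X=P^r$, define $\eta\colon P^\ell\to X$ by $\eta(\alpha)=(h_1(\alpha),\dots,h_r(\alpha))$, and let $E=\eta(P^\ell)$. The projections are among the $h_j$. Selecting the corresponding coordinates gives a monotone map $\pi\colon X\to P^\ell$ such that $\pi\circ\eta$ is the identity. Let $g^*$ be the map obtained from $g\circ\pi$ and $E$ by Lemma~\ref{lem:extension}. Then $g^*\in\MM$ and $g^*\circ\eta=g$, which is the required identity.

The construction does not depend on $n$, and a $d$-dense set is $d'$-dense for all $d'\leq d$. It therefore suffices to show that $g^*$ preserves $\sigma_n$. Assume that it does not. Since $g^*$ preserves $\omega_n$, there are points $x,x',y,v,v',z_1,\dots,z_n\in X$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
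\item in each of the $r$ coordinates, they form a tuple of $\sigma_n$;
\item their images under $g^*$ form a tuple of $\beta_n$.
\end{enumerate}
By parts (1) and (2) of Lemma~\ref{lem:extension}, we can decrease $x,x'$ and increase $y,z_1,\dots,z_n$ to points of $E$ without changing their images. Condition (a) remains true by Lemma~\ref{lem:rigid}(2). So we may assume that
\[
x,x',y,z_1,\dots,z_n\in E.
\]
By part (3) of Lemma~\ref{lem:extension}, there are $e,e'\in E$ such that
\begin{equation}\label{eq:caps}
e\geq v,\qquad e'\geq v',\qquad g^*(e),\,g^*(e')\notin\{g^*(y),1\}.
\end{equation}

We claim that $e\link{w}e'$ holds in $X$ for some word $w$ over $\{z_1,\dots,z_n\}$. Otherwise, let $f\colon X\to P$ be the map given by Lemma~\ref{lem:separation} for $u=e$ and $u'=e'$. The points $x,x',y,e,e',z_1,\dots,z_n$ are images under $\eta$ of at most $n+5$ points of $P^\ell$, and some $h_j$ agrees with the monotone operation $f\circ\eta$ on those points. This means that the $j$-th coordinate of each of $x,x',y,e,e',z_1,\dots,z_n$ equals its image under $f$. Let $\boldsymbol s$ be the tuple of $j$-th coordinates of $x,x',y,v,v',z_1,\dots,z_n$. As $v\leq e$ and $v'\leq e'$, Lemma~\ref{lem:rigid}(1) applies to $\boldsymbol s$ and
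\[
\boldsymbol t=(a,a',c',b,b',c,\dots,c)\in\beta_n.
\]
It gives $\boldsymbol s\in\beta_n$, contrary to (a). This proves the claim.

Fix such a word $w$ and define the word $w^+$ over $X$ by \eqref{eq:wplus}. By (a) and Lemma~\ref{lem:reroute}, the link $v\link{w^+}v'$ holds in every coordinate, and hence in $X$. Applying $g^*$, we obtain a link from $g^*(v)$ to $g^*(v')$ in $P$ over the base $(g^*(x),g^*(x'),g^*(y))$. By (b), for this base we have $K=L_2$ and $g^*(y)\in L_3$, and the two ends are different tight elements. By (b) and \eqref{eq:caps}, no letter of the link equals $g^*(y)$ or $1$, so no letter is open. This contradicts Lemma~\ref{lem:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
Statements (1) and (2) are Lemmata~\ref{lem:small} and~\ref{lem:proper}. For (3), let $\NN_n\subseteq\CC\subseteq\MM$, and suppose that every $(n+5)$-ary relation preserved by $\CC$ is preserved by $\MM$. We show that $\CC=\MM$.

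For any $\ell$ and any $\alpha_1,\dots,\alpha_{n+5}\in P^\ell$, the relation
\[
\{(h(\alpha_1),\dots,h(\alpha_{n+5}))\mid h\in\CC^{(\ell)}\}
\]
is preserved by $\CC$, and hence by every $f\in\MM^{(\ell)}$. Applying $f$ to the tuples given by the projections, we see that the relation contains $(f(\alpha_1),\dots,f(\alpha_{n+5}))$. Thus $\CC^{(\ell)}$ is $(n+5)$-dense. By Theorem~\ref{thm:factor}, every $g\in\MM^{(\ell)}$ is a composition of a member of $\NN_n$ with members of $\CC^{(\ell)}$, so $g\in\CC$.
\end{proof}

\section{Submaximal clones and bases}\label{sec:lattice}

\subsection{The number of submaximal clones}

\begin{proof}[Proof of Theorem~\ref{thm:maxsub}]
Consider all clones of the form $\Pol\{\leq,\rho\}$, with $\rho$ of arity $n+5$, that contain $\NN_n$ and differ from $\MM$. This family is finite, and it contains $\NN_n$ by Theorem~\ref{thm:levels}(2). Let $\CC$ be a maximal member. By Theorem~\ref{thm:levels}(3), every clone $\DD$ with $\CC\subseteq\DD\subsetneq\MM$ lies in a member of the family, so $\DD=\CC$. Thus $\CC$ is a maximal subclone of $\MM$. By Theorem~\ref{thm:levels}(1), it contains all monotone operations of arity less than $n/2$.

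A fixed proper subclone of $\MM$ contains all these operations for only finitely many $n$. Hence we obtain infinitely many different maximal subclones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are no maximal clones for $k=1$, so let $k\geq 2$. By Theorem~\ref{thm:known} and Lemma~\ref{lem:count}, the set of submaximal clones is at most countable, and it is finite for $k\leq 7$. For $k\geq 8$, take $P$ with $|L_1|=|L_2|=2$ and $|L_3|=k-6$. Then $\MM$ is a maximal clone on a $k$-element set, and Theorem~\ref{thm:maxsub} applies.
\end{proof}

\subsection{An infinite basis}

Put $r(n)=|P|^{n+5}$. We first restate the factorization theorem in terms of arities.

\begin{corollary}\label{cor:arity}
For every $n\geq 5$ and $g\in\MM$ there is $g^*\in\NN_5\cap\dots\cap\NN_n$ such that $g\in\Clo(\{g^*\}\cup\MM^{(r(n))})$.
\end{corollary}

\begin{proof}
Let $g$ be $\ell$-ary. By Theorem~\ref{thm:factor}, it is enough to check that the $\ell$-ary members of $\Clo\MM^{(r(n))}$ form an $(n+5)$-dense set. Take $f\in\MM^{(\ell)}$ and write $n+5$ points of $P^\ell$ as the rows of a matrix. This matrix has at most $r(n)$ different columns. Identifying the variables of $f$ that have equal columns, we get a monotone operation that depends on at most $r(n)$ variables and agrees with $f$ on all rows.
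\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
The operation
\[
s(u,u',t,t')=\begin{cases}
1, & u=u'=1,\\
t, & u=1,\ u'\neq 1,\\
t', & u\neq 1,\ u'=1,\\
0, & u\neq 1,\ u'\neq 1
\end{cases}
\]
is monotone. If $f,f'\in\MM$, then both can be recovered from the monotone operation $s(u,u',f(\boldsymbol x),f'(\boldsymbol x'))$ by substituting the constants $0$ and $1$ for $u,u'$. By iteration, every finite subset of $\MM$ lies in $\Clo\{g,0,1\}$ for a single $g\in\MM$.

Put $n_0=5$ and $\GG_0=\MM^{(r(n_0))}$. We define integers $n_i$ and operations $f_i$ for $i\geq 1$ recursively. Choose $n_i>n_{i-1}$ greater than twice the arity of every member of $\GG_0\cup\{f_1,\dots,f_{i-1}\}$. Choose $g_i\in\MM$ with $\MM^{(r(n_i))}\subseteq\Clo\{g_i,0,1\}$, and let $f_i$ be the operation given by Corollary~\ref{cor:arity} for $g_i$ and $n_{i-1}$. Then
\[
f_i\in\NN_5\cap\dots\cap\NN_{n_{i-1}}
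\qquad\text{and}\qquad
\MM^{(r(n_i))}\subseteq\Clo\bigl(\{f_i\}\cup\MM^{(r(n_{i-1}))}\bigr).
\]
By induction, $\GG_0\cup\{f_1,f_2,\dots\}$ generates every $\MM^{(r(n_i))}$, and hence it generates $\MM$.

For $i\geq 1$, the proper subclone $\NN_{n_i}$ contains $\GG_0$ and $f_1,\dots,f_{i-1}$ by Theorem~\ref{thm:levels}(1), and it contains $f_{i+1},f_{i+2},\dots$ by construction. Therefore $f_i\notin\NN_{n_i}$. In particular, the operations $f_i$ are pairwise distinct and none of them can be omitted. Let $\GG$ be a minimal subset of the finite set $\GG_0$ such that $\GG\cup\{f_1,f_2,\dots\}$ generates $\MM$. This union is a basis.
\end{proof}

\begin{remark}
We do not claim that $\NN_n$ is itself a maximal subclone of $\MM$, and we do not describe all maximal subclones. We also leave two questions open. Does every proper subclone of $\MM$ lie in a maximal subclone? Does every maximal clone that is not finitely generated have infinitely many maximal subclones?
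\end{remark}

\section{Deferred proofs}\label{sec:deferred}

We now prove the lemmata of Section~\ref{sec:cyclic}, keeping its notation. These proofs use only Section~\ref{sec:defs} and the lemmata proved before them.

\subsection{Tuples of cyclic relations}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
(1) Write $\boldsymbol s=(x,x',y,v,v',z_1,\dots,z_n)$, and mark the entries of $\boldsymbol t$ by a bar. We have $\bar x,\bar x'\leq v\leq\bar v$. Since $\bar x,\bar x'$ are distinct elements of $L_1$ and $\bar v\in L_2$, this gives $v=\bar v$. In the same way $v'=\bar v'$. Now $\bar x\leq x\leq v,v'$ gives $x=\bar x$, and similarly $x'=\bar x'$. From $v,v'\leq y\leq\bar y$ we get $y=\bar y$.

The only element above $x,x'$ and below $v$ is $v$ itself, so (r2) implies $v\leq z_i$. Similarly $v'\leq z_i$. Together with $z_i\leq\bar z_i\in L_3$, this gives $z_i=\bar z_i$.

(2) Conditions (r1)--(r3) hold for $\boldsymbol t$ with the same witnesses as for $\boldsymbol s$, so $\boldsymbol t\in\omega_n$. By (1), $\boldsymbol t\notin\beta_n$.
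\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:types}]
If the tight elements among $v,v',z_1,\dots,z_n$ take at most one value, then some element of $K$ is below all of $v,v',z_1,\dots,z_n$, and we have (t1). Suppose that they take at least two values. By (r2), if $z_i$ is tight and one of $v,v'$ is tight, then these two elements are equal.

Assume first that two of the $z_i$ are tight and different. Then neither $v$ nor $v'$ is tight, so both are above all of $K$. Since $v,v'\leq y$, the element $y$ is not tight and $v,v'$ are open. This is (t2).

In the remaining case $v$ and $v'$ are tight and different, and no $z_i$ is tight. As $y\geq v,v'$, it is not tight either. Thus $K=L_j$ with $j\in\{2,3\}$, and $y,z_1,\dots,z_n$ lie in levels above $L_j$. Suppose that no $z_i$ is open. Then each $z_i$ is incomparable with $y$, since otherwise the smaller of the two would witness openness. This forces $j=2$, $y\in L_3$, and $z_i\in L_3\setminus\{y\}$ for all $i$. So the tuple lies in $\beta_n$, a contradiction. Hence we have (t3).
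\end{proof}

\subsection{Operations preserving cyclic relations}

\begin{proof}[Proof of Lemma~\ref{lem:separation}]
Define an upset $U$ and a downset $D$ of $X$ by
\begin{align*}
U&=\{p\mid p\geq x,x'\},\\
D&=\{p\mid p\leq u,\ \text{or }p\leq u',\ \text{or }p\leq y,z_i\text{ for some }i\}.
\end{align*}
Let $S=U\cap D$, and let $S_0$ be the union of those connected components of the comparability graph of $S$ that contain an element below $u$.

We first show that no element of $S_0$ is below $u'$. Otherwise, take a shortest sequence $q_0,\dots,q_m$ in $S$ such that consecutive terms are comparable, $q_0\leq u$, and $q_m\leq u'$. If $m=0$, then $u\link{\varepsilon}u'$, contrary to the assumption. Let $m\geq 1$. By minimality, only $q_0$ is below $u$ and only $q_m$ is below $u'$. In particular, $q_0<q_1$ and $q_m<q_{m-1}$. Hence, for $1\leq j\leq m$, the larger of $q_{j-1},q_j$ is a term $q_i$ with $0<i<m$. Denote it by $p_j$. It lies in $D$ and is below neither $u$ nor $u'$, so $p_j\leq y,w_j$ for some $w_j\in\{z_1,\dots,z_n\}$. Then $u\link{w_1\dots w_m}u'$, again a contradiction.

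Now define $f$ as follows.
\begin{itemize}
\item On $X\setminus U$, let $f(p)=a$ if $p\geq x$, let $f(p)=a'$ if $p\geq x'$, and let $f(p)=0$ otherwise.
\item On $S$, let $f(p)=b$ if $p\in S_0$, and let $f(p)=b'$ otherwise.
\item On $U\setminus D$, let $f(p)=c'$ if $p\leq y$, let $f(p)=c$ if $p\leq z_i$ for some $i$, and let $f(p)=1$ otherwise.
\end{itemize}
On each of the three parts, the cases are mutually exclusive and $f$ is monotone. The first part is a downset, the last one is an upset, and the three parts are mapped into $L_0\cup L_1$, $L_2$, and $L_3\cup L_4$, respectively. Hence $f$ is monotone on $X$.

If $x\notin U$, then $f(x)=a$, and otherwise $f(x)$ lies above $L_1$. So $f(x)\geq a$, and similarly $f(x')\geq a'$. Dually, $f(y)\leq c'$ and $f(z_i)\leq c$. Finally, $u$ lies in $X\setminus U$ or in $S_0$, and $u'$ lies in $X\setminus U$ or in $S\setminus S_0$. Thus $f(u)\leq b$ and $f(u')\leq b'$.
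\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
For $i=1,\dots,n$, let $H_i$ be the word $z_{i+1}z_{i+2}\dots z_{i+n}$, and let $\rho_i$ be the set of tuples of $\omega_n$ satisfying $v\link{H_i}v'$. Each $\rho_i$ is preserved by $\MM$. By Observation~\ref{obs:tight} and Lemma~\ref{lem:criterion}, it is disjoint from $\beta_n$, so $\rho_i\subseteq\sigma_n$.

We show that every tuple of $\sigma_n$ lies in $\rho_i$ for all but at most two indices $i$. A tuple of type (t1) lies in every $\rho_i$, with all witnesses equal to $q$. A tuple of type (t3) lies in every $\rho_i$ by Lemma~\ref{lem:criterion}.

Consider a tuple of type (t2). By (r3) and Lemma~\ref{lem:criterion}, a block of at most $n-2$ cyclically consecutive letters whose ends are different tight elements contains an open letter. Any two positions are the ends of a block of length at most $\lfloor n/2\rfloor+1\leq n-2$. Hence some $z_j$ is open. Suppose that the tuple is not in $\rho_i$. As $v,v'$ are not tight, $H_i$ has a factor with no open letter whose ends are different tight elements. This factor has length at least $n-1$, so $z_j$ is the first or the last letter of $H_i$. Thus $i\equiv j-1$ or $i\equiv j$ modulo $n$.

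It follows that any $m<n/2$ tuples of $\sigma_n$ lie in a common $\rho_i$. An $m$-ary monotone operation maps them to a tuple of $\rho_i\subseteq\sigma_n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:proper}]
For $j=1,\dots,n$, define tuples $\boldsymbol s_j$ and $\boldsymbol t_j$ by the following table.
\[
\begin{array}{c|ccccc|ccc|c}
 & x & x' & y & v & v' & z_{j-1} & z_j & z_{j+1} & \text{other }z_i\\ \hline
\boldsymbol s_j & a & a' & c' & b & b' & c & 1 & c & c\\
\boldsymbol t_j & a & a' & c' & c' & c' & b & 1 & b' & c
\end{array}
\]
In both tuples $K=L_2$, and $z_j$ is the only open entry among $z_1,\dots,z_n$. Conditions (r1) and (r2) are immediate. Condition (r3) follows from Lemma~\ref{lem:criterion}, because the cyclic block from $z_{j+1}$ to $z_{j-1}$ that avoids $z_j$ has length $n-1$. Neither tuple is in $\beta_n$, so all $2n$ tuples lie in $\sigma_n$.

Use these tuples as the $2n$ coordinates of points $x,x',y,v,v',z_1,\dots,z_n\in P^{2n}$. We check that $v\link{w}v'$ fails for every word $w$ over $\{z_1,\dots,z_n\}$.
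\begin{itemize}
\item If some $z_j$ does not occur in $w$, then the link fails in the coordinate $\boldsymbol s_j$.
\item Otherwise, take a shortest factor of $w$ containing all of $z_1,\dots,z_n$, and let $z_j$ be its first letter. The rest of this factor contains $z_{j-1}$ and $z_{j+1}$, but not $z_j$. So the link fails in the coordinate $\boldsymbol t_j$.
\end{itemize}
Let $f\colon P^{2n}\to P$ be the monotone operation given by Lemma~\ref{lem:separation} for $u=v$ and $u'=v'$. It maps our $2n$ tuples to a tuple of $\omega_n$. By Lemma~\ref{lem:rigid}(1), this tuple equals $(a,a',c',b,b',c,\dots,c)$, which is not in $\sigma_n$.
\end{proof}

\subsection{Auxiliary statements for the factorization theorem}

\begin{proof}[Proof of Lemma~\ref{lem:extension}]
For $p\in X$ put
\[
V^+(p)=\{f(e)\mid e\in E,\ e\geq p\}\setminus\{1\},\qquad
V^-(p)=\{f(e)\mid e\in E,\ e\leq p\}\setminus\{0\}.
\]
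We divide $X$ into three parts and define $f^*$ on each of them.
\begin{itemize}
\item The point $p$ is \emph{high} if $V^+(p)$ is empty or equals $\{d\}$ with $d\in L_3$. We put $f^*(p)=1$ or $f^*(p)=d$, respectively.
\item The point $p$ is \emph{low} if it is not high and $V^-(p)$ is empty or equals $\{d\}$ with $d\in L_1$. We put $f^*(p)=0$ or $f^*(p)=d$, respectively.
\item Every other point $p$ is \emph{middle}, and we put $f^*(p)=f(p)$.
\end{itemize}
If $p$ is middle, then $V^+(p)$ contains an element of $L_0\cup L_1\cup L_2$ or two elements of $L_3$. As $f(p)$ is a lower bound of $V^+(p)$, we get $f(p)\in L_0\cup L_1\cup L_2$. Together with the dual argument, this shows that $f(p)\in L_2$. Thus $f^*$ maps the low, middle, and high points into $L_0\cup L_1$, $L_2$, and $L_3\cup L_4$, respectively.

If $p\leq p'$, then $V^+(p')\subseteq V^+(p)$ and $V^-(p)\subseteq V^-(p')$. Hence the high points form an upset, the low points form a downset, and $f^*$ is monotone on each of the three parts. So $f^*$ is monotone.

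Let $e\in E$. If $f(e)\in L_3\cup L_4$, then $V^+(e)=\{f(e)\}\setminus\{1\}$ and $e$ is high. If $f(e)\in L_0\cup L_1$, then $f(e)\in V^+(e)$ and $V^-(e)=\{f(e)\}\setminus\{0\}$, so $e$ is low. If $f(e)\in L_2$, then $f(e)$ lies in both sets and $e$ is middle. In each case $f^*(e)=f(e)$.

Properties (1) and (2) hold by the definition of $f^*$ on low and high points. If $f^*(p)\in L_2$ and $d\in L_3$, then $p$ is not high, so $V^+(p)\not\subseteq\{d\}$. This is (3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reroute}]
We go through the types of Lemma~\ref{lem:types}. For type (t1), the element $q$ is also below $y$, $e$, and $e'$, so we can take all witnesses equal to $q$. For the other two types $y$ is not tight, and we verify the condition of Lemma~\ref{lem:criterion} for the sequence $v,w^+,v'$.

For type (t2), the elements $v,v'$ are open, and hence so are $e,e'$. Two tight terms with no open term between them must therefore both lie in the factor $w$ of \eqref{eq:wplus}. They are equal by Lemma~\ref{lem:criterion} applied to $e\link{w}e'$.

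For type (t3), fix an open $z_i$. If $e$ is tight, then $e=v$, and if $e'$ is tight, then $e'=v'$. So the tight terms fall into two groups. The first consists of the initial term $v$ and, if $e$ is tight, the displayed occurrences of $e$. The second consists of the final term $v'$ and, if $e'$ is tight, the displayed occurrences of $e'$. The terms within each group are equal, and the first group precedes the second. It remains to find an open letter between the groups.
\begin{itemize}
\item If $e$ is not tight, take the occurrence of $z_i$ in the first bracket of \eqref{eq:wplus}.
\item If $e'$ is not tight, take the occurrence of $z_i$ in the last bracket of \eqref{eq:wplus}.
\item If both are tight, then $e\neq e'$, so $w$ contains an open letter by Lemma~\ref{lem:criterion} applied to $e\link{w}e'$.\qedhere
\end{itemize}
\end{proof}

\begin{thebibliography}{99}

\bibitem{JM}
Ju.~I. Janov and A.~A. Mu\v{c}nik, \emph{Existence of $k$-valued closed classes without a finite basis} (Russian), Dokl. Akad. Nauk SSSR \textbf{127} (1959), 44--46.

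\bibitem{KMZ}
\'A. Kunos, M. Mar\'oti, and L. Z\'adori, \emph{On finite generability of clones of finite posets}, Order \textbf{36} (2019), 653--666.

\bibitem{Lau78}
D. Lau, \emph{Bestimmung der Ordnung maximaler Klassen von Funktionen der $k$-wertigen Logik}, Z. Math. Logik Grundlagen Math. \textbf{24} (1978), 79--96.

\bibitem{Lau82}
D. Lau, \emph{Submaximale Klassen von $P_3$}, Elektron. Informationsverarb. Kybernet. \textbf{18} (1982), 227--243.

\bibitem{LauBook}
D. Lau, \emph{Function Algebras on Finite Sets}, Springer, Berlin, 2006.

\bibitem{Post}
E.~L. Post, \emph{The Two-Valued Iterative Systems of Mathematical Logic}, Annals of Mathematics Studies 5, Princeton University Press, 1941.

\bibitem{Ros}
I.~G. Rosenberg, \emph{\"Uber die funktionale Vollst\"andigkeit in den mehrwertigen Logiken}, Rozpravy \v{C}eskoslovensk\'e Akad. V\v{e}d, \v{R}ada Mat. P\v{r}\'irod. V\v{e}d \textbf{80} (1970), 3--93.

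\bibitem{RS}
I.~G. Rosenberg and \'A. Szendrei, \emph{Submaximal clones with a prime order automorphism}, Acta Sci. Math. (Szeged) \textbf{49} (1985), 29--48.

\bibitem{SzSlupecki}
\'A. Szendrei, \emph{Rosenberg-type completeness criteria for subclones of S\l upecki's clone}, in: Proc. 42nd IEEE International Symposium on Multiple-Valued Logic, 2012, 349--354.

\bibitem{SzSurvey}
\'A. Szendrei, \emph{Ivo G. Rosenberg's work on maximal clones and minimal clones}, arXiv:2406.15184, 2024.

\bibitem{Tardos}
G. Tardos, \emph{A maximal clone of monotone operations which is not finitely generated}, Order \textbf{3} (1986), 211--218.

\bibitem{TR}
E.~R.~A. Temgoua and I.~G. Rosenberg, \emph{Binary central relations and submaximal clones determined by nontrivial equivalence relations}, Algebra Universalis \textbf{67} (2012), 299--311.

\bibitem{Zadori}
L. Z\'adori, \emph{Series parallel posets with nonfinitely generated clones}, Order \textbf{10} (1993), 305--316.

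\end{thebibliography}

\end{document}
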